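\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Topology and phase transitions: the limit of the equipotential hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $N\to\infty$ limit, in Gromov's concentration topology, of the equipotential hypersurfaces $\Sigma_v$ of the lattice $\varphi^4$ model, in every dimension and for all couplings. The limit is one point when the potential energy per site $v$ exceeds its transition value $v_c$, and two points when $v<v_c$. Its Euler characteristic therefore jumps at the phase transition and nowhere else, even when all the $\Sigma_v$ near $v_c$ are diffeomorphic to spheres. The result holds on each exact level set, with either the microcanonical measure or the Riemannian area. It proves a precise form of the asymptotic topology change so far inferred from simulations.
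\end{abstract}
\maketitle

The equipotential hypersurfaces of the lattice $\varphi^4$ model have a thermodynamic limit, and the topology of that limit changes exactly at the phase transition. This Letter gives a proof. We first explain which limit is meant, then state the theorem and derive it from three estimates.

For a potential $V$ on $\mathbb R^N$ put $\Sigma_v=\{q\,|\,V(q)=Nv\}$. The regular part of $\Sigma_v$ carries the Riemannian area $d\sigma$ and the microcanonical measure $d\sigma/\Vert\nabla V\Vert$. We write $\nu$ for either one, normalized to total mass one.

Franzosi, Pettini and Spinelli \cite{FPS} proposed that phase transitions stem from topology changes of the $\Sigma_v$. They reported a cusp in the numerically computed Euler characteristic $\chi(\Sigma_v)$ of the $2d$ $\varphi^4$ model, on lattices of up to $9\times9$ sites. Kastner and Mehta \cite{KM} showed that this potential has no stationary point with $v>0$, which is where simulations place the transition. Thus $\chi(\Sigma_v)$ is constant there, and they attributed the transition to concentration of measure. Gori, Franzosi and Pettini \cite{GFP} answered, on numerical evidence, that the change is \emph{asymptotic}: a neck forms, and the number of components passes from one to two as $N\to\infty$ (see also \cite{GFPP}). To our knowledge, no limit space has been constructed.

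The closest rigorous work is that of Gunaratnam, Panagiotis, Panis and Severo \cite{G1,G2}, on which we rely. It shows that the canonical magnetization is bimodal throughout the ordered phase. Two things are still needed. The splitting must be established on a single prescribed level set, which has canonical probability zero. One must also show that no observable, however nonlocal, splits the hypersurface further.

The appropriate limit is due to Gromov \cite{Gromov}, who expected it to be relevant to statistical physics. It retains what Lipschitz functions can detect outside sets of small measure. A sequence of metric probability spaces \emph{concentrates} to a space $X$ if there are maps $\pi_N$ to $X$ and numbers $\epsilon_N\to0$ with two properties. First, the image measures converge to the measure of $X$. Second, each 1-Lipschitz function on the $N$th space is within $\epsilon_N$ of some $F\circ\pi_N$, with $F$ 1-Lipschitz on $X$, outside a set of measure $\epsilon_N$, and conversely. The limit is unique up to isomorphism, so its topological invariants belong to the sequence. For example, round unit spheres of growing dimension concentrate to a point, by L\'evy's theorem.

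We use the distances $|q-q'|_p$ with $p=1,2$, where $|q|_p^p=N^{-1}\sum_i|q_i|^p$. We also use the geodesic distance of $\Sigma_v$ divided by $\sqrt N$.

Let us now fix the model. On the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ and $\lambda,\mu^2,J>0$, it is
\begin{equation}
V=\sum_i\Big(\frac\lambda4q_i^4-\frac{\mu^2}2q_i^2\Big)+\frac J2\sum_{\langle ik\rangle}(q_i-q_k)^2 .
\end{equation}
The minimum of $V/N$ is $v_0=-\mu^4/4\lambda$. Put $M=N^{-1}\sum_iq_i$ and
\begin{equation}
f(\beta,h)=\lim_{N\to\infty}\frac1N\log\int dq\,e^{-\beta V+hNM},\qquad m(\beta)=\partial_hf(\beta,0^+).
\end{equation}
In the variables $\varphi=\sqrt\beta\,q$ the Boltzmann weight is
\begin{equation}
\exp\Big[\kappa\sum_{\langle ik\rangle}\varphi_i\varphi_k-\sum_i(g\varphi_i^4+a\varphi_i^2)\Big],
\qquad \kappa=J,\quad g=\frac{\lambda}{4\beta},\quad a=dJ-\frac{\mu^2}2 .
\label{std}
\end{equation}
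By Griffiths' inequality there is therefore a single threshold $\beta_c$, with $m=0$ for $\beta<\beta_c$ and $m>0$ for $\beta>\beta_c$. It is classical that $\beta_c=\infty$ for $d=1$ and $0<\beta_c<\infty$ for $d\ge2$. The caloric curve $v=-\partial_\beta f(\beta,0)$ is a decreasing homeomorphism of $(0,\infty)$ onto $(v_0,\infty)$ \cite{caloric}. Let $v_c$ correspond to $\beta_c$, with $v_c=v_0$ if $d=1$.

\medskip
\noindent\underline{\textsl{Theorem}}: \emph{Let $d\ge1$, $v>v_0$ and $v\ne v_c$. With either measure and either distance $|\cdot|_p$, the hypersurfaces $\Sigma_v$ concentrate to a space $X_v$ as $L\to\infty$. For $v>v_c$ it is a point. For $v<v_c$ it consists of two points of mass $\frac12$, at distance $2m$ if $p=1$ and at least $2m$ if $p=2$. In particular}
\begin{equation}
\chi(X_v)=1\quad(v>v_c),\qquad\qquad\chi(X_v)=2\quad(v<v_c).
\label{main}
\end{equation}
\emph{With the geodesic distance the limit for $v>v_c$ is again a point. For $v<v_c$, every subsequence has a further subsequence concentrating to two points at a finite distance of at least $2m$.}
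\medskip

From now on $v$ is fixed, $E=Nv$, and $\beta$ and $m$ are the corresponding values. The canonical measure is $P$, expectations are written $P[F]$, and $H$ is relative entropy. Constants $c,C>0$ do not depend on $L$, which is large. A probability is \emph{negligible} if it is $O(N^{-k})$ for every $k$. Lattice distances are taken in the sup norm, and $B_r(x)$ is the cube of radius $r$ about $x$.

We use some standard facts \cite{LP,moments}. Single-site moments are bounded uniformly in the volume. The Gibbs measure $\gamma_B(\cdot|\xi)$ in a box $B$ is stochastically increasing in the boundary spins $\xi$. The plus state $P^+$ is a translation-invariant Gibbs state with $P^+[q_i]=m$. Locally uniformly in $(\beta,h)$, the partition functions obey
\begin{equation}
\big|\log Z_B(\beta,h|\xi)-|B|f(\beta,h)\big|\le C\sum_{y\in\partial B}(1+\xi_y^2).
\label{surf}
\end{equation}
The same holds, with right side $C|\partial B|$, for isolated or periodic boxes.

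We also use the random-cluster representation. Given $q$, open each bond with $q_iq_k>0$ independently, with probability $1-e^{-2\beta Jq_iq_k}$. Let $\eta$ consist of the amplitudes $|q_i|$ and the bond states. Given $\eta$, the signs of the open clusters are independent and fair. The law of $\eta$ in a box, given $\eta$ outside, is a random-cluster measure with a boundary condition, and it stochastically dominates the free one (\cite{G2}, Sec.~4).

Theorems 1.1 and 1.4 of Ref.~\cite{G2} give the following, for $d\ge2$ and $\kappa$ strictly above the critical coupling $\kappa_c(g,a)$ of Eq.~(\ref{std}).

(i) Under the free measure on a cube, the absolute magnetization exceeds $m-\epsilon$ with probability tending to one as the cube grows, for every $\epsilon>0$.

(ii) Uniformly in the random-cluster boundary condition on $B_{10k}$, the following event has probability tending to one as $k\to\infty$: an open cluster crosses $B_{8k}\setminus B_k$, and any two open paths crossing $B_{4k}\setminus B_{2k}$ are connected in $B_{8k}\setminus B_k$.

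Note \cite{strict} verifies that $\kappa>\kappa_c(g,a)$ for every $\beta>\beta_c$.

\medskip
The first estimate replaces $\Sigma_v$ by a soft energy shell, at only polynomial cost. Define
\[
\delta=L^{-1/8},\qquad w(t)=e^{-\delta|t-E|},\qquad Q(dq)=Z_Q^{-1}\,w(V)\,e^{-\beta V}dq .
\]
Fix five pairwise nonadjacent sites. For a measure $\rho$, let $\tilde\rho$ be obtained by adding independent uniform variables on $[-1/N,1/N]$ to these five coordinates. \emph{We claim that}
\begin{equation}
Q\le e^{CN\delta^3}P,\qquad\qquad\tilde\nu\le N^{12}Q .
\label{A}
\end{equation}

Tile $\Lambda$ by boxes with sides between $r=\lfloor\sqrt L\rfloor$ and $2r$, and delete the bonds between boxes. Let $\Pi$ be the canonical measure of the decoupled system at inverse temperature $\beta'$. By Eq.~(\ref{surf}) and convexity, $\Pi[V]/N\to-\partial_\beta f(\beta',0)$. We can thus choose $\beta'\in[\beta/2,2\beta]$ with $\Pi[V]=E$. Since $\beta$ minimizes $\beta v+f(\beta,0)$,
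\[
H(\Pi|P)=N\big[\beta v+f(\beta,0)-\beta'v-f(\beta',0)\big]+O(N/r)\le CN/r .
\]
Under $\Pi$ each term of $V$ is independent of all but $Cr^d$ others, so the variance of $V$ is at most $CNr^d$. Jensen's inequality gives
\[
\log P[w(V)]\ge-H(\Pi|P)-\delta\,\Pi[|V-E|]\ge-CN\delta^3 .
\]
This is the first bound in Eq.~(\ref{A}).

For the second, consider the virial $U=q\cdot\nabla V$. On $\mathcal K=\{V\le E+N\}$ we have $|q|_4\le C$, so the first two $s$-derivatives of $V(e^sq)$ are $O(N)$ for $|s|\le1$. The substitution $q\to e^sq$ in the partition function yields
\[
1=P\big[e^{Ns-\beta V(e^sq)+\beta V(q)}\big]\ge P\big[1_{\mathcal K}\,e^{s(N-\beta U)-Cs^2N}\big].
\]
Hence $P(\mathcal K,\,|\beta U-N|>tN)\le2e^{-ct^2N}$ for $0<t\le1$. For a small constant $\epsilon_0$, let $G$ be the set where both $|V-E|$ and $|\beta U-N|$ are at most $\epsilon_0\delta N$. Then $P[w(V)1_{G^c}]\le3e^{-cN\delta^2}$, so $Q(G^c)$ is negligible.

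The flow of the vector field $q/U$ changes $V$ at unit speed. It carries each point of $G$, by a dilation with $s=O(\epsilon_0\delta)$, into $\Sigma^*=\Sigma_v\cap\{U\ge N/2\beta\}$. Its divergence, which plays the role of an inverse temperature \cite{Rugh}, is $N/U-q\cdot\nabla U/U^2$. If $\epsilon_0$ is small, this stays within $\delta/2$ of $\beta$ along the way. Write $\Omega_t$ for $d\sigma/\Vert\nabla V\Vert$ on $\{V=t\}$. Liouville's formula gives
\[
e^{-\beta t}\,\Omega_t(G)\le e^{\delta|t-E|/2}\,e^{-\beta E}\,\Omega_E(\Sigma^*).
\]
Multiplying by $w(t)$ and integrating over $t$, we obtain
\begin{equation}
\Omega_E(\Sigma^*)\ge\frac\delta8\,e^{\beta E}Z_Q .
\label{lower}
\end{equation}

Next fix all coordinates but the five chosen ones. Then $V$ is a sum of five quartic polynomials $u$ in separate variables, each with $u''''=6\lambda$. Van der Corput's lemma \cite{Stein} bounds $|\int_{-N}^Ne^{itu(x)}dx|$ by $\min(2N,C|t|^{-1/4})$, whose fifth power is integrable. Fourier inversion and the co-area formula give
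\[
\Omega_t\big(O\times(-N,N)^5\big)\le CN^5\,{\rm vol}(O)
\]
for every open $O\subset\mathbb R^{N-5}$ and almost every $t$. The left side is lower semicontinuous in $t$, so the bound holds at $t=E$.

On $\mathcal K$ we have $|q_i|\le CN^{1/4}$ and $\Vert\nabla V\Vert\le CN^{3/4}$. Therefore $\tilde\Omega_E$ has Lebesgue density at most $CN^{10}$ and is supported in $\{|V-E|\le1\}$. On that set the density of $Q$ is at least $ce^{-\beta E}/Z_Q$. Finally, $\Vert\nabla V\Vert\ge U/\Vert q\Vert\ge1$ on $\Sigma^*$, so both choices of $\nu$ satisfy $\nu\le CN^{3/4}\Omega_E/\Omega_E(\Sigma^*)$. Together with Eq.~(\ref{lower}), these bounds prove Eq.~(\ref{A}).

\medskip
The second estimate excludes macroscopic domains of opposite phases. \emph{We claim that, for every $\epsilon>0$,}
\begin{equation}
\nu\big(\,\big||M|-m\big|>\epsilon\,\big)\ \text{ is negligible.}
\label{B}
\end{equation}
By Eq.~(\ref{A}) it suffices to prove this for $Q$. Chernoff's bound gives $P(|M|>m+\epsilon)\le e^{-cN}$, and this remains negligible under $Q$. That settles the case $m=0$.

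Let then $\beta>\beta_c$. A domain wall costs only of order $L^{d-1}$, so the first bound in Eq.~(\ref{A}) is too crude, and we work with $Q$ directly. Extend $Q$ to the bonds by the same rule as $P$, and put $\ell=\lceil\log^2L\rceil$. Call a path or a cluster \emph{large} if its diameter is at least $\ell$, and \emph{small} otherwise. Call a site $x$ \emph{good} if $B_{2\ell}(x)$ contains a large open path and all large open paths in $B_{3\ell}(x)$ are connected within $B_{5\ell}(x)$. The usual coarse graining \cite{coarse} turns (ii) into
\begin{equation}
P\big(x\text{ is bad}\;\big|\;\eta\text{ outside }B_{6\ell}(x)\big)\le e^{-c\ell}.
\label{bad}
\end{equation}

Let $S$ be a set of $n\ge1$ sites with mutual distances greater than $14\ell$, and let $b_S$ be the event that they are all bad. Put $\Delta=\bigcup_{x\in S}B_{6\ell}(x)$, and let $R$ be the set of sites farther than $14\ell$ from $S$. Let $\mathcal G$ be generated by the amplitudes outside $\Delta$ and the bonds with no endpoint in $\Delta$. The event
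\[
A_S=\{\text{all sites of $R$ are good, and }|q_i|\le\ell\text{ for all }i\notin\Delta\}
\]
belongs to $\mathcal G$. Let $V_R$ collect the terms of $V$ that involve only sites of $R$.

The key point is that $\Phi=1_{A_S}P[w(V_R)|\eta]$ is $\mathcal G$-measurable, although the bonds in $\Delta$ decide which clusters share a sign. To see this, for $y\in R$ let $\tau_y$ be the common sign of the large open paths in $B_{3\ell}(y)$. Goodness gives $\tau_y=\tau_{y'}$ whenever $y,y'\in R$ are within distance $\ell$. So $V_R$ is unchanged if each $q_y$ is replaced by $\tau_yq_y$. Given $\eta$, this new field equals $|q_y|$ on large clusters and carries independent fair signs on small ones. Whether the cluster of $y$ is large, and its shape if it is small, can be read in $B_\ell(y)$. Hence the conditional law of $V_R$ is determined by $\mathcal G$.

The remaining energy obeys
\[
|V-V_R|\le Y:=C\sum_{{\rm dist}(i,S)\le15\ell}(1+q_i^4).
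\]
For $B=B_{6\ell}(x)$ and boundary spins bounded by $\ell$, we have
\[
\gamma_B\big[e^{(\beta\lambda/8)\sum_Bq_i^4}\,\big|\,\xi\big]\le e^{C\ell^{d+2}} .
\]
This follows by dropping the bond terms in the numerator and restricting the denominator to $|q_i|\le1$. Conditioning on all spins outside $\Delta$ and using Jensen's inequality, we find on $A_S$ that
\[
P[e^{2\delta Y}|\mathcal G]\le e^{C\delta n\ell^{d+4}}\le e^n .
\]
Also $P(b_S|\mathcal G)\le e^{-c\ell n}$, by Eq.~(\ref{bad}). The Cauchy--Schwarz and Jensen inequalities now give, respectively,
\begin{align*}
P[w(V)1_{A_S}1_{b_S}]&\le P[\Phi\,e^{\delta Y}1_{b_S}]\le e^{n/2-c\ell n/2}\,P[\Phi],\\
P[w(V)]&\ge P[\Phi\,e^{-\delta Y}]\ge e^{-n/2}\,P[\Phi].
\end{align*}
The unknown quantity $P[\Phi]$ cancels, leaving
\begin{equation}
Q(A_S\cap b_S)\le e^{n-c\ell n/2}.
\label{peierls}
\end{equation}

The event $\max_i|q_i|>\ell$ is negligible under $Q$ \cite{moments}. Outside it, if some site is bad, then $A_S\cap b_S$ occurs for a maximal separated set $S$ of bad sites. There are at most $N^n$ sets of size $n$, so the sum of Eq.~(\ref{peierls}) over $S$ is negligible. Thus, up to negligible $Q$-probability, all sites are good and all large clusters have the same sign. In that case
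\[
|M|\ge M_1-|M_2|,\qquad M_1=\frac1N\sum_{\rm large}|q_i|,\qquad M_2=\frac1N\sum_{\rm small}q_i ,
\]
where the sums run over the sites of large and of small clusters.

These two terms can be estimated under $P$. Hoeffding's inequality, applied given $\eta$, yields
\[
P\big(|M_2|>\epsilon,\ \max_i|q_i|\le\ell\big)\le2e^{-cN/\ell^{d+2}}.
\]
For $M_1$, cover all but $o(N)$ sites by disjoint nonadjacent cubes $B$ of radius $\ell^2$. Let $|B|Y_B$ be the sum of $|q_i|$ over the sites whose cluster within $B$ is large. The variable $Y_B$ is increasing in $\eta$. Under the free measure on $B$, the signed sum over small clusters has second moment at most $C|B|\ell^d=o(|B|^2)$. By (i), the free mean of $Y_B$ is therefore at least $m-o(1)$, and its second moment is bounded. By domination of the free measure, for $t>0$,
\[
P[e^{-tY_B}|\,\eta\text{ outside }B]\le e^{-t(m-o(1))+Ct^2}.
\]
Multiplying over the cubes and taking $t$ small gives $P(M_1<m-\epsilon)\le e^{-cN/\ell^{2d}}$. Both bounds stay negligible after multiplication by $e^{CN\delta^3}$, and Eq.~(\ref{B}) follows.

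\medskip
The third estimate shows that the magnetization is the only thing that can separate two parts of $\Sigma_v$. It combines Marton's inequality with a monotone coupling \cite{Marton}. Let $W_p$ be the Wasserstein distance of order $p$ for $|\cdot|_p$. For fixed $r$, pack $\Lambda$ with cubes of side $r$ separated by corridors. The set $\Gamma$ of remaining sites has $|\Gamma|\le CN/r$. Under $\Pi_r$ let the cubes be independent, each with the marginal law of $P^+$, and let $q=0$ on $\Gamma$. \emph{We claim that any probability measures $\rho$ on $\mathcal K$ with $H(\rho|P)=o(N)$ satisfy}
\begin{equation}
\limsup_{r\to\infty}\,\limsup_{N\to\infty}\,\big\{W_1(\rho,\Pi_r)+\rho[M]\big\}\le m .
\label{C}
\end{equation}

Obtain $\rho'$ from $\rho$ by keeping the spins $\xi$ on $\Gamma$ and resampling each cube from $\gamma_B(\cdot|\xi)$. The chain rule gives $H(\rho|\rho')\le H(\rho|P)$. Given $\xi$, the measure $\rho'$ is a product. Marton's inequality thus provides a coupling in which the mean number of differing cubes is at most $\sqrt{NH(\rho|P)/2}=o(N)$. The identity $\gamma_B[\sum_Bq_i\partial_iV|\xi]=|B|/\beta$ implies
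\[
\gamma_B\Big[\sum_Bq_i^4\,\Big|\,\xi\Big]\le C|B|+C\sum_{\partial B}\xi_y^2 .
\]
So $\rho'[|q|_4^4]$ is bounded, and $W_1(\rho,\rho')\to0$ by Cauchy--Schwarz.

Put $S_B=\sum_Bq_i$ and $m_h=[f(\beta,h)-f(\beta,0)]/h$ for $0<h\le1$. Jensen's inequality and Eq.~(\ref{surf}) give, for any boundary spins,
\begin{equation}
\gamma_B[S_B|\xi]\le\frac1h\log\frac{Z_B(\beta,h|\xi)}{Z_B(\beta,0|\xi)}\le|B|m_h+\frac Ch\sum_{\partial B}(1+\xi_y^2).
\label{mag}
\end{equation}
Generate a cube $q'$ of $\Pi_r$ by first drawing its boundary spins $\zeta$ from $P^+$. Draw $q''$ with boundary spins $\max(\xi,\zeta)$. By monotonicity we can couple so that $q''\ge q'$ and $q''\ge q$, where $q$ is the cube of $\rho'$. Then
\[
\sum_B|q_i-q_i'|\le2S_B(q'')-S_B(q)-S_B(q').
\]
Do this independently in all cubes and apply Eq.~(\ref{mag}) to $q''$. On $\mathcal K$ we have $\sum_\Gamma(1+\xi_y^2)\le CNr^{-1/2}$, so
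\[
W_1(\rho',\Pi_r)\le2m_h-\rho'[M]-m+Ch^{-1}r^{-1/2}.
\]
Letting $N\to\infty$, then $r\to\infty$, then $h\to0$ proves Eq.~(\ref{C}).

\medskip
We can now prove the theorem. Let $\Sigma^\pm=\Sigma_v\cap\{\pm M>0\}$ if $m>0$, and $\Sigma^+=\Sigma_v$ if $m=0$. Take any sets $A\subset\Sigma^+$ with $\nu(A)$ bounded away from zero, and let $\nu_A$ be $\nu$ conditioned on $A$. Equation (\ref{A}) gives $H(\tilde\nu_A|P)=o(N)$, and Eq.~(\ref{B}) gives $\nu_A[M]\to m$. By Eq.~(\ref{C}),
\begin{equation}
\lim_{r\to\infty}\limsup_{N\to\infty}W_p(\nu_A,\Pi_r)=0
\label{close}
\end{equation}
for $p=1$. The case $p=2$ follows, because bounded fourth moments and H\"older's inequality give $W_2\le CW_1^{1/3}$.

Any two such sets are therefore at a distance tending to zero. Apply this to the set where a 1-Lipschitz function is at most its median on $\Sigma^+$, and the set where it exceeds that median by $\epsilon$. Do the same for its negative. It follows that, uniformly, every 1-Lipschitz function is asymptotically constant in measure on $\Sigma^+$. If $m=0$, the limit is a point.

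If $m>0$, the same holds on $\Sigma^-$ by symmetry, and $\nu(\Sigma^\pm)\to\frac12$. Let $D_N$ be the supremum, over 1-Lipschitz functions, of the difference between the two medians. All smaller differences are attained by rescaling, and the function $M$ shows that $D_N\ge2m-o(1)$. With $\pi_N={\rm sign}\,M$, the hypersurfaces thus concentrate to two points at distance $D$ whenever $D_N\to D<\infty$.

It remains to study $D_N$. Write $\nu^\pm$ for $\nu$ conditioned on $\Sigma^\pm$. The diameter of $\Sigma_v$ is bounded, so by Kantorovich duality $D_N$ is, up to $o(1)$, the least mean of $|q-q'|_p$ over couplings of $\nu^+$ and $\nu^-$. For $p=1$, apply Eq.~(\ref{C}) to $\tilde\nu^-$. It bounds $W_1(\nu^-,\Pi_r)$ asymptotically by $2m$, and with Eq.~(\ref{close}) we get $D_N\to2m$.

For $p=2$, let $\Pi_r^-$ be the image of $\Pi_r$ under $q\to-q$. The quadratic transport cost is additive over products, so $W_2(\Pi_r,\Pi_r^-)$ converges as $N\to\infty$. By Eq.~(\ref{close}), $W_2(\nu^+,\nu^-)$ converges too. Clearly $D_N\le W_2(\nu^+,\nu^-)+o(1)$. Conversely, subsets $A\subset\Sigma^+$ and $A'\subset\Sigma^-$ of nonvanishing measure are within $D_N+o(1)$ of each other, as the function ${\rm dist}(\cdot,A)$ shows. Strassen's theorem \cite{Strassen} then couples $\nu^\pm$ so that $|q-q'|_2\le D_N+o(1)$ with probability tending to one. Hence $W_2(\nu^+,\nu^-)\le D_N+o(1)$, and $D_N$ converges.

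Finally consider the geodesic distance. By Eq.~(\ref{A}), the bound on $Q(G^c)$ and note \cite{moments}, there is a constant $C_0$ such that $\mathcal T=\Sigma^*\cap\{|q|_6\le C_0\}$ has measure tending to one. On the convex set $\{|q|_6\le C_0\}$ the gradients of $V$ and $U$ are $O(\sqrt N)$. For small $\epsilon_1$, the radial projection onto $\Sigma_v$ is therefore defined, with bounded derivative, on
\[
\mathcal T'=\{|V-E|\le\epsilon_1N,\ \ U\ge N/4\beta,\ \ |q|_6\le C_0\}.
\]
If $q,q'\in\mathcal T$ and $|q-q'|_2$ is small, the segment joining them lies in $\mathcal T'$. Projecting it shows that their geodesic distance is at most $C|q-q'|_2$. So the argument following Eq.~(\ref{close}) applies to this distance as well.

To bound $D_N$, cut $\Lambda$ into $k$ nearly equal parallel slabs. Join $q\in\mathcal T$ to $-q$ by reversing the slabs one after another, along straight segments. On this path, $V$ and $U$ change only through the terms touching one slab and one hyperplane. By H\"older's inequality the change is at most $CNk^{-1/3}$. For a large fixed $k$ the path stays in $\mathcal T'$, and its normalized length is at most $C\sqrt k$. Its projection shows that $D_N$ is bounded, and the proof is complete.

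\medskip
For $v>0$ the virial $U=2V+\frac\lambda2\sum_iq_i^4$ is positive on $\Sigma_v$, which is therefore a star-shaped sphere. Whenever $0<v<v_c$, the theorem thus exhibits a sequence of spheres with a disconnected limit. The Gromov--Hausdorff limit pictured in Ref.~\cite{GFP} could not serve at this scale. Indeed, by Eq.~(\ref{A}) a ball of radius $\epsilon$ has measure at most $(C\epsilon)^N$, so the covering numbers diverge.

Equation (\ref{main}) reconciles the explanations of Refs.~\cite{KM} and \cite{GFP}. The mechanism is concentration of measure, and its outcome is a change of topology that can be read from lengths and areas on $\Sigma_v$ alone. In this model that change is necessary and sufficient for the symmetry-breaking transition: it never occurs for $d=1$, and for $d\ge2$ it occurs at $v_c$ only. We have not proved that the geodesic separation of the two points converges along the full sequence. We also leave aside the single value $v=v_c$, where the proof gives a point provided $m(\beta_c)=0$. For a broken continuous symmetry we expect $X_v$ to be the manifold of pure phases, but that case needs a substitute for the monotone coupling.

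\begin{thebibliography}{99}
\bibitem{caloric} Put $U=q\cdot\nabla V$. Integration by parts gives $P[(\beta U-N)F]=P[q\cdot\nabla F]$. Taking $F=1,V,U$ yields ${\rm Cov}(\beta U,V)=N/\beta$ and ${\rm Var}\,U\le CN$. Hence ${\rm Var}\,V\ge cN$, locally uniformly in $\beta$, and $f(\cdot,0)$ is strictly convex. Its one-sided derivatives are, up to sign, energy densities of translation-invariant Gibbs states. By the main theorem of Ref.~\cite{G1}, every such state is a mixture of $P^+$ and its reflection. These have the same energy, so $f(\cdot,0)$ is differentiable. The range of the derivative follows from $f\to\infty$ as $\beta\to0$ and $f/\beta\to-v_0$ as $\beta\to\infty$.
\bibitem{moments} Consider a density proportional to $e^{-F(V)}$ with $\beta/2\le F'\le2\beta$, such as $P$ or $Q$. For even $k$ we have $(k+1)\langle q_i^k\rangle=\langle F'(V)q_i^{k+1}\partial_iV\rangle$. Take the site that maximizes $u=\langle q_i^{k+4}\rangle^{1/(k+4)}$. H\"older's inequality gives $u^4\le C(k+1+u^2)$, whence $Q(|q_i|>t)\le Ce^{-ct^4}$. The same argument bounds moments in a field, with bonds deleted, or with zero boundary spins. Equation (\ref{surf}) follows, since adding bonds lowers $\log Z$ by at most $\beta$ times their mean energy in the decoupled system. Next let $T=\sum_iq_i^6$ and integrate by parts with the vector field $(q_i^3T^k)_i$. Using $\sum_iq_i^8\le T^{4/3}$, one finds for $u=\langle T^{k+1}\rangle^{1/(k+1)}$ that $u\le C[N^{1/3}u^{2/3}+(N^{2/3}+k)u^{1/3}]$. For $k=\lfloor N^{2/3}\rfloor$ this gives $u\le CN$. By Markov's inequality, $Q(|q|_6>C_0)$ is negligible for some $C_0$.
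\bibitem{strict} In the free finite-volume state of Eq.~(\ref{std}) with a field $h\ge0$, we claim that ${\rm Cov}(\varphi_0,\varphi_i^4-c\varphi_i^2)\ge0$, with $c>0$ locally uniform in $(g,a)$. Take an independent copy $\varphi'$ and use Ginibre's variables $s,t=(\varphi\pm\varphi')/\sqrt2$. The covariance is $\sqrt2\langle t_0s_it_i(s_i^2+t_i^2-c)\rangle$. The couplings and the field become $\kappa\sum(s_xs_y+t_xt_y)+\sqrt2h\sum s_x$; expand their exponential. Terms odd in some variable vanish. Each other term is a nonnegative multiple of a single-site integral of $s^{2j}t^{2k}(s^2+t^2-c)$. On each ray of the $(s,t)$ plane the radial weight is $R^{2j+2k+1}e^{-aR^2-\theta gR^4}$, with $\frac12\le\theta\le1$. The mean of $R^2$ is least for $j=k=0$ and $\theta=1$, and any smaller $c$ proves the claim. So order persists when $(g,a)$ moves in the direction $(-1,c)$. Starting from some $\beta'\in(\beta_c,\beta)$, we reach ordered parameters $(g',a',J)$ with $g'>g$ and $a'>a$. Rescaling the field shows that $(u^2g',ua',uJ)$ is ordered. For $u<1$ close to one, Griffiths' inequality then shows that $(g,a,uJ)$ is ordered. Hence $J>\kappa_c(g,a)$.
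\end{thebibliography}

\end{document}
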